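\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\setlist{itemsep=0.2em,topsep=0.4em}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\mm}{\mathfrak{m}}
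\newcommand{\nn}{\mathfrak{n}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\VolS}{\operatorname{Vol}^{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The least Sasaki volume of orthonormal frame fields\\
on high-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A field of $k$ orthonormal tangent vectors on the round sphere $S^n$ has a
graph in a Stiefel manifold, and the volume of that graph is its Sasaki
volume.  We determine the infimum of this volume for all sufficiently large
$n$ and every $k\ge3$ for which such fields exist.  It equals
\[
\frac{\sqrt\pi\,\Gamma(n)}{\Gamma(\frac{k+1}2)\,\Gamma(n-\frac k2)}\,\vol(S^n).
\]
No smooth field attains it, and minimizing sequences subconverge to a frame
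field with a single pole.

The result comes from a theorem on cycles.  When $k\ge3$ and $n$ exceeds a
fixed power of $k$, Pedersen's singular Pontryagin cycles are the only mass
minimizers in their mod $2$ homology class.  For odd $n$ and $k$ they admit no
smooth calibration.  We use instead a mod $2$ degree identity, and show by
random-matrix estimates that its density is maximal exactly on the tangent
planes of these cycles and their limits.

We also show that no quaternionic or octonionic Hopf fibration minimizes
volume among plane fields.  The dimension threshold in the main theorem is not
computed, and the cases $k=1,2$ are not treated.
\end{abstract}

{\small\noindent\textbf{MSC 2020:} 49Q15, 53C65 (primary); 53C38, 57R25, 60B20
(secondary).\par}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

A \emph{$k$-frame field} on the unit sphere $S^n$ is a tuple
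$V=(V_1,\dots,V_k)$ of pointwise orthonormal tangent vector fields.  Its graph
lies in the Stiefel manifold $E$ of orthonormal $(k+1)$-frames of $\R^{n+1}$.
In the Sasaki metric the graph has volume
\[
\VolS(V)=\int_{S^n}\sqrt{\det(I+g_V)}\,d\vol,
\qquad
g_V(v,v)=\sum_{i<j}\ip{\nabla_vV_i}{V_j}^2+\sum_i|(\nabla_vV_i)^\perp|^2,
\]
where $\perp$ is the component orthogonal to $V_1,\dots,V_k$.  Adams
\cite{Ad} determined the pairs $(n,k)$ for which such fields exist.  In
particular $k\le2\log_2(n+1)+1$, and $k=3$ occurs whenever $n\equiv3\pmod4$.
We ask how small the volume can be.

For $k=1$ this is the problem of Gluck and Ziller, who solved it on $S^3$
\cite{GZ}.  Johnson showed that Hopf fields do not minimize in higher
dimensions \cite{Jo}.  Pedersen found a field with one pole and very small
volume, and conjectured that it gives the infimum \cite{Ped}.  Brito, Chac\'on
and Naveira proved a smaller lower bound \cite{BCN}, and Matuzas showed that
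the infimum lies strictly above it \cite{Mat}.  For fields of $3$-planes and
$7$-planes, Brito and Johnson obtained lower bounds by calibration \cite{BJ}.
We know of no earlier determination of the infimum for frame fields with
$k\ge3$.

Our extremal is the frame version of Pedersen's field.  Let
$r_u=I-2uu^\top$ be the reflection along a unit vector $u$.  For $X_*\in E$
with first vector $x_*$, the \emph{Pontryagin cycle} with vertex $X_*$ is
\[
P_{X_*}=\{r_uX_*:u\in S^n\}\subset E.
\]
Over $S^n\setminus\{x_*\}$ it is the graph of the \emph{Pontryagin frame},
obtained by parallel transport along the meridians from $-x_*$.  Its volume is
$c_{n,k}\vol(S^n)$, where
\begin{equation}\label{eq:cnk}
c_{n,k}=\frac{\sqrt\pi\,\Gamma(n)}{\Gamma(\frac{k+1}2)\,\Gamma(n-\frac k2)}
\le\sqrt\pi\,n^{k/2}.
\end{equation}

\begin{theorem}[Least volume of frame fields]\label{thm:frames}
There is an integer $n_0$ with the following property.  If $n\ge n_0$, $k\ge3$,
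and $S^n$ carries a $k$-frame field, then
\[
\inf\bigl\{\VolS(V):V\text{ a smooth $k$-frame field on }S^n\bigr\}
=c_{n,k}\vol(S^n).
\]
The infimum is not attained.  Every minimizing sequence has a subsequence that
converges in measure to a Pontryagin frame.
\end{theorem}

Only finitely many admissible pairs with $k\ge3$ are left out.  The classical
Hurwitz--Radon frames are far from optimal: their first vector is a Hopf field,
so their volume is at least $2^{(n-1)/2}\vol(S^n)$.

The lower bound holds for cycles that need not be graphs, and on spheres that
need not carry any vector field.  Pedersen constructed the Pontryagin cycles
in Stiefel manifolds and proved that, outside a few low dimensions, their
tangent cones at the vertex are minimizing \cite{Ped}; see \cite{KL,CJZ} for
the complete picture on these cones.  The next theorem is the global statement.

\begin{theorem}[Minimality of the Pontryagin cycles]\label{thm:cycles}
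There is an absolute constant $C_0\geq1$ such that the following holds for $k\ge3$
and $n-k\ge k^{C_0}$.  Every rectifiable mod $2$ cycle $T$ in the nonzero class
of $H_n(E;\Z_2)=\Z_2$ satisfies
\[
\M(T)\ge c_{n,k}\vol(S^n),
\]
and equality holds exactly when $T$ is a Pontryagin cycle.
\end{theorem}

The volume of a plane field is the volume of its graph in the Grassmann bundle.
Brito and Johnson expected that the higher Hopf fibrations are not minimizing
\cite{BJ}.  Our upper bound, which needs no assumption that $n$ is large,
confirms this among plane fields.

\begin{corollary}[Higher Hopf fibrations]\label{cor:hopf}
The tangent planes of the Hopf fibration of $S^{4m+3}$ by $3$-spheres, $m\ge1$,
do not minimize volume among smooth oriented $3$-plane fields.  The same holds
for the Hopf fibration of $S^{15}$ by $7$-spheres, among $7$-plane fields.
\end{corollary}

\subsection*{Proof architecture}

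\begin{enumerate}[label=\textup{(\roman*)}]
\item We construct a family of test cycles, almost all of which meet a given
Pontryagin cycle exactly once.  Counting intersections mod $2$ bounds the
integral over $T$ of a density $\Cr$ on $n$-planes.
\item The density is the mean absolute determinant of a random matrix.
\item A plane of large density nearly contains a distinguished
$(n-k)$-plane.  A Schur complement removes this block.  The remaining
$k\times k$ block is controlled by a Gaussian moment inequality, which is strict
because $k\ge3$.
\item The differential system of maximizing planes has only pieces of
Pontryagin cycles as solutions.
\item The pole can be filled inside an $(n-1)$-dimensional skeleton of the
fiber, at no cost in volume.
\end{enumerate}

Proving mod $2$ minimality by counting intersections is L\^e's method
\cite{Le}; Liu's moderation criterion \cite{Liu}, used in \cite{CJZ}, is a
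Euclidean relative.  Bounding an averaged determinant by a moment of a quadratic
form also appears in \cite[Proposition~3.4]{Le} and \cite{Mat}.  Step~(v) uses
the idea of pushing a map into a lower skeleton, as in White \cite{Wh}.  The main
new ingredient is the sharp density inequality, Theorem~\ref{thm:density}.

\section{Geometric setting and current conventions}\label{sec:prelim}

\subsection{Sasaki geometry of the Stiefel manifold}
Put $N=n+1$ and $q=n-k$, and assume $k\ge3$ and $q\ge k$.  We write
$E=\{X\in\R^{N\times(k+1)}:X^\top X=I\}$ and let $\pi:E\to S^n$ take the first
column.  Bivectors act as skew matrices by
$(v\wedge w)y=\ip vy\,w-\ip wy\,v$, and the $e_i\wedge e_j$, $i<j$, are
orthonormal.  Thus
\[
\ip Z{v\wedge w}=\ip{Zv}w,\qquad |Zv|\le|Z||v|,
\]
and the Hilbert--Schmidt norm of a bivector $Z$ is $\sqrt2\,|Z|$.  For other
linear maps, $|\cdot|$ is the Hilbert--Schmidt norm.  The operator norm is
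$\|\cdot\|$, and $\pi_U$ is the orthogonal projection onto $U$.  For subspaces
of equal dimension, $\cos(\xi,\xi')$ is the absolute determinant of the
projection of one onto the other.

At $X\in E$, let $U$ be the column space and $Q=U^\perp$, so $\dim Q=q$.  The
map $Z\mapsto ZX$ is an isometry from
$\mm=(\Lambda^2Q)^\perp\subset\Lambda^2\R^N$ onto $T_XE$.  We identify these
spaces.  A unit vector $x_0\in U$ determines
\[
W=U\cap x_0^\perp,\qquad L=W^\perp=\R x_0\oplus Q,\qquad
\nn=W\wedge\R^N=\Lambda^2W\oplus(L\wedge W),
\]
and $\mm=(x_0\wedge Q)\oplus\nn$ orthogonally.

\begin{definition}\label{def:model}
A \emph{model plane} is an $n$-plane
$\xi(x_0,u)=(x_0\wedge Q)\oplus(u\wedge W)\subset\mm$, where $x_0\in U$ and
$u\in L$ are unit vectors.  Its orthogonal complement in $\mm$ is
$W\wedge u^\perp$.
\end{definition}

\subsection{Cycles mod \texorpdfstring{$2$}{2}; Pontryagin cycles}
We use rectifiable currents mod $2$ as in \cite[\S4.2.26]{Fed}.  Two standard
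results are needed.

\emph{Regularity} \cite{Fed70,Sim}.  The support of a mass-minimizing mod $2$
$n$-cycle in a compact Riemannian manifold is a smooth embedded submanifold
outside a closed set of Hausdorff dimension at most $n-2$.

\emph{Cell structure} \cite[\S3.D]{Hat}.  The manifold of orthonormal
$p$-frames in $\R^{p+q}$ is a CW complex.  A Pontryagin cycle, of dimension
$p+q-1$, is a subcomplex, and every other cell has dimension at least $2q+1$.

The map $[u]\mapsto\pi(r_uX_*)$ from $\RP^n$ to $S^n$ has degree one mod $2$.
Since $n\le2q$, it follows that $H_n(E;\Z_2)=\Z_2$, and that the nonzero class
contains all Pontryagin cycles and all graphs of frame fields.

\begin{proposition}\label{prop:pontryagin}
The set $P_{X_*}\setminus\{X_*\}$ is a connected $n$-manifold whose tangent
planes are model planes, and $\M(P_{X_*})=c_{n,k}\vol(S^n)$.
\end{proposition}
\begin{proof}
The map $[u]\mapsto X=r_uX_*$ sends $\{X_*^\top u=0\}$ to $X_*$ and embeds the
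complement of this set, which is connected.  Write
$u=\cos\theta\,x_0+\sin\theta\,z_0$ with unit vectors $x_0\in U$, $z_0\in Q$
at the point $X$; then $|\cos\theta|=|X_*^\top u|$.  Since
$\dot r_ur_u=2u\wedge\dot u$, the differential is
$\dot u\mapsto2\pi_\mm(u\wedge\dot u)$.  It acts by
\[
w\mapsto2u\wedge w,\qquad
z\mapsto2\cos\theta\,x_0\wedge z,\qquad
-\sin\theta\,x_0+\cos\theta\,z_0\mapsto2x_0\wedge z_0,
\]
for $w\in W$ and $z\in Q\cap z_0^\perp$.  So the tangent plane is $\xi(x_0,u)$
and the Jacobian is $2^n|\cos\theta|^{q-1}$.  For uniform $u$, the variable
$\cos^2\theta$ has the law $\mathrm{Beta}(\frac{k+1}2,\frac q2)$.  Hence
\[
\frac{\M(P_{X_*})}{\vol(S^n)}
=2^{n-1}\frac{\Gamma(\frac n2)\Gamma(\frac{n+1}2)}
{\Gamma(\frac{k+1}2)\Gamma(n-\frac k2)}=c_{n,k},
\]
by the duplication formula.
\end{proof}

\section{A mod \texorpdfstring{$2$}{2} Crofton inequality}\label{sec:crofton}

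Consider pairs $(\nu,H)$, where $\nu\in S^n$ and $H\subset\nu^\perp$ is a
$k$-plane, and write $K=H^\perp$.  For an $n$-plane $\xi\subset\mm$ define
\begin{equation}\label{eq:density}
\Cr(\xi)=\int\cos\bigl(\xi\oplus\Lambda^2Q,\ \Lambda^2K\oplus(\nu\wedge H)\bigr)
=\int\cos\bigl(\mm\ominus\xi,\ H\wedge\nu^\perp\bigr),
\end{equation}
where the integrals use the $O(N)$-invariant probability measure on pairs.  The
two integrands agree by passing to orthogonal complements in $\Lambda^2\R^N$.
All the spaces $W\wedge u^\perp$ are conjugate under $O(N)$.  Therefore $\Cr$
takes a single value $\Cr_0$ on model planes.

Let $\mathcal M$ be the closed manifold of triples $(\nu,H,g)$ in which
$g\in O(N)$ is the identity on $K$.  Its dimension is
$n+kq+\binom k2=\dim E$.  Define
\[
\Xi:E\times\mathcal M\to E\times S^n,\qquad \Xi(X,\nu,H,g)=(gX,\nu).
\]

\begin{lemma}[Exactly one intersection]\label{lem:one}
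Almost every point of $E\times S^n$ has exactly one preimage in
$P_{X_*}\times\mathcal M$.
\end{lemma}
\begin{proof}
Given $(X',\nu)$, put $B=X_*-X'$.  We may assume that $X_*^\top B$ is
invertible and $B^\top\nu\ne0$.  Suppose $gX=X'$ with $X=r_uX_*$.  Then
\[
X-X'=B-2u(X_*^\top u)^\top
\]
has image in $H$.  So it kills some $a\ne0$, and its transpose kills $\nu$:
\begin{equation}\label{eq:incidence}
Ba=2\ip u{X_*a}\,u,\qquad B^\top\nu=2\ip u\nu\,X_*^\top u.
\end{equation}
Thus $u$ is parallel to $Ba$, and $a$ is parallel to
$(X_*^\top B)^{-1}B^\top\nu$.  This determines $X$.

Conversely, take $a=(X_*^\top B)^{-1}B^\top\nu$ and $u=Ba/|Ba|$.  From
$|X_*a|=|X'a|$ we get $|Ba|^2=2\ip{X_*a}{Ba}=2\ip{Ba}\nu$, which gives
\eqref{eq:incidence}.  As $B$ has rank $k+1$, the matrix $X-X'$ has rank exactly
$k$.  Its image lies in $\nu^\perp$ and is the only possible $H$.

Finally, $\pi_KX=\pi_KX'$, so $\pi_HX$ and $\pi_HX'$ have the same Gram matrix.
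Moreover $\pi_HX$ is onto $H$.  Indeed, if $h=(X'-X)b$ is orthogonal to the
columns of $X$, then $|X'b|^2=|Xb|^2+|h|^2$, so $h=0$.  Hence exactly one
$g\in O(H)$ takes $X$ to $X'$.
\end{proof}

\begin{proposition}[Crofton inequality]\label{prop:crofton}
We have $\Cr_0>0$, and every mod $2$ cycle $T$ in the nonzero class satisfies
\[
\int\Cr(\Tan T)\,d\|T\|\ge\Cr_0\,c_{n,k}\vol(S^n).
\]
\end{proposition}
\begin{proof}
Give $\mathcal M$ an $O(N)$-invariant metric.  Along a curve in $\mathcal M$
with $\nu$ fixed, $g^{-1}\dot g$ kills $\nu$.  It also maps $K$ into $H$, as one
sees by differentiating $gv=v$ for $v\in K$.  So it lies in
$H\wedge\nu^\perp$, whose dimension equals that of the fibers of
$\mathcal M\to S^n$.  If also $\dot X=ZX$, then $gX$ has velocity
$g(Z+g^{-1}\dot g)X$.

It follows that the Jacobian of $\Xi$ on $\xi\oplus T\mathcal M$ is the
integrand in \eqref{eq:density} times an $O(N)$-invariant function on
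$\mathcal M$.  The group $O(N)$ is transitive on pairs $(\nu,H)$.  So the
integral of the Jacobian over $\mathcal M$ is $c\,\Cr(\xi)$, with $c=c(n,k)$.
Let $P$ be a Pontryagin cycle.  Lemma~\ref{lem:one} and the area formula give
\[
c\,\Cr_0\,\M(P)=\vol(E\times S^n).
\]
The same lemma shows that $\Xi_\#(P\times\mathcal M)$ is the fundamental mod $2$
cycle of $E\times S^n$.  The cycle $\Xi_\#(T\times\mathcal M)$ is homologous to
it and has top dimension, so the two are equal.  The area formula now gives
$c\int\Cr(\Tan T)\,d\|T\|\ge\vol(E\times S^n)$.
\end{proof}

\section{A Gaussian model for the density}\label{sec:model}

In this section and the next, $q\ge k^{C_0}$.  The letter $C$ denotes absolute
constants, and $\kappa$ denotes quantities bounded by $(k\log q)^C$; both may
change from line to line.  They occur finitely many times and the constants $C$
do not depend on $C_0$.  We may therefore fix $C_0$ so large that $q$ exceeds
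any prescribed absolute constant and each $\kappa$ is at most $q^{1/10}$.

We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable (of its
Hilbert--Schmidt norm, if it is a matrix).  We put $\gamma_k=\Ex|g|^k$ for a
standard real Gaussian $g$.

\subsection{Graph coordinates}
Fix a unit vector $x_0\in U$.  Almost every $K$ is the image of
$\iota v=v+Rv$ for a linear map $R:L\to W$.  Put
\[
s=Rx_0,\qquad R_Q=R|_Q,\qquad\Delta=\det(I+RR^*).
\]
For $\nu\in K$, define $F:\mm\to Q$ and $\Lambda:\mm\to W$ by
\[
FZ=\pi_QZ(x_0+s)+R_Q^*\pi_WZ(x_0+s),\qquad \Lambda Z=\pi_WZ\nu.
\]
Equivalently, $\ip{FZ}z=\ip Z{\iota x_0\wedge\iota z}$ and
$\ip{\Lambda Z}b=\ip Z{\nu\wedge b}$.  Note that
\begin{equation}\label{eq:blocks}
F(x_0\wedge z)=z,\qquad\Lambda(x_0\wedge z)=0,\qquad
\Lambda(u\wedge b)=\ip u\nu\,b
\end{equation}
for $z\in Q$, $u\in L$ and $b\in W$.  Let $D$ be the determinant of
$(F,\Lambda):\xi\to Q\oplus W$ in orthonormal bases.

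From now on, $R$ is random with density proportional to $\Delta^{-(2q+k)/2}$.
Given $R$, the vector $\nu$ is standard Gaussian in $K$, and $\Ex_\nu$ is the
corresponding conditional expectation.  The joint law is invariant under
$O(W)\times O(L)$.  So $\mu:=\Ex|\ip u\nu|^k$ is the same for all unit $u\in L$.

\begin{lemma}[Determinant formula]\label{lem:formula}
For every $\xi$ and every choice of $x_0$, we have
$\Cr(\xi)/\Cr_0=\Ex|D|/\mu$.
\end{lemma}
\begin{proof}
Let $v_i$ be an orthonormal basis of $L$ containing $x_0$, and $b_j$ one of
$W$.  The bivectors $\iota v_i\wedge\iota v_j$, $i<j$, form a basis of
$\Lambda^2K$ of volume $\Delta^{q/2}$.  Modulo $\Lambda^2K$ we have
$\nu\wedge b_j=\nu\wedge\pi_Hb_j$, and these have volume
$|\nu|^k\cos(H,W)=|\nu|^k\Delta^{-1/2}$.

Pair this basis of $\Lambda^2K\oplus(\nu\wedge H)$ with $\Lambda^2Q\oplus\xi$.
The space $\Lambda^2Q$ is orthogonal to every $\iota x_0\wedge\iota z$ and
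$\nu\wedge b$, and it pairs with the $\iota z\wedge\iota z'$ by the identity
matrix.  Therefore
\begin{equation}\label{eq:cosD}
\cos\bigl(\xi\oplus\Lambda^2Q,\ \Lambda^2K\oplus(\nu\wedge H)\bigr)
=\Delta^{-(q-1)/2}|\nu|^{-k}|D|.
\end{equation}
The invariant measure on the Grassmannian is proportional to
$\Delta^{-N/2}dR$, and $N+q-1=2q+k$.  Since $D$ is homogeneous of degree $k$ in
$\nu$, the density $\Cr(\xi)$ is a fixed multiple of $\Ex|D|$.  On
$\xi(x_0,u)$, formula \eqref{eq:blocks} gives $|D|=|\ip u\nu|^k$.
\end{proof}

\begin{lemma}[Moments]\label{lem:moments}
For $2\le r\le1000k$ and every fixed linear map $B$ with values in $L$,
\[
\|RB\|_r\le\kappa|B|/\sqrt q,\qquad \|RR^*-I\|_r\le\kappa/\sqrt q.
\]
In particular $\|s\|_r\le\kappa/\sqrt q$, $\|R\|_r\le\kappa$, and
$\mu\ge\gamma_k/2$.
\end{lemma}
\begin{proof}
Let $\mathsf G$ be a standard Gaussian $k\times(q+1)$ matrix and $\mathsf S$ an
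independent $k\times k$ Wishart matrix with $q+k-1$ degrees of freedom.  The
density of $\mathsf S^{-1/2}\mathsf G$ at $R$ is proportional to
\[
\int(\det\mathsf S)^{(2q-1)/2}e^{-\frac12\tr\mathsf S(I+RR^*)}\,d\mathsf S
=\mathrm{const}\cdot\Delta^{-(2q+k)/2}.
\]
So we may take $R=\mathsf S^{-1/2}\mathsf G$.  Each diagonal entry of
$\mathsf S^{-1}$ has the law $1/\chi_q^2$ \cite[\S3.2]{Mui}, whence
$\|\tr\mathsf S^{-1}\|_{2r}\le2k/q$.  Together with
$\|\mathsf GB\|_r\le\sqrt{rk}\,|B|$, this proves the first bound.

Next,
$RR^*-I=\mathsf S^{-1/2}(\mathsf G\mathsf G^*-\mathsf S)\mathsf S^{-1/2}$.  The
entries of the middle factor are quadratic polynomials in Gaussians with $L^2$
norm at most $C\sqrt q$.  By hypercontractivity their $L^{2r}$ norms are at most
$Cr\sqrt q$.  This proves the second bound.  Finally,
\[
\mu=\gamma_k\Ex|\pi_Ku|^k\ge\gamma_k\Ex(1+|Ru|^2)^{-k/2}
\ge\gamma_k(1+\kappa/q)^{-k/2}\ge\gamma_k/2.\qedhere
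\]
\end{proof}

\begin{lemma}[Change of base vector]\label{lem:base}
Put $t=(1+|s|^2)^{-1/2}$ and $x=t(x_0+s)\in K\cap U$.  Define
$R',F',\Lambda',D'$ from the same $K,\nu,\xi$, using $x$ in place of $x_0$.  Then
$R'x=0$, $\|R'\|\le\|R\|$, the norm $\|R'\|$ is independent of $t$, and
\[
|D|=t^{1-q}|D'|,\qquad\Ex\,t^{1-q}\le q^k.
\]
\end{lemma}
\begin{proof}
We have $R'x=0$ and $R'z=\pi_{x^\perp}Rz$ for $z\in Q$.  Substitute
$R_Q=(I+ss^*)^{1/2}R''$.  Then $|R'z|=|R''z|$, and
\[
\Delta=t^{-2}\det(I+R''R''^*)=t^{-2}\det(I+R'R'^*).
\]
Applying \eqref{eq:cosD} with both base vectors gives $|D|=t^{1-q}|D'|$.  The
substitution has Jacobian $t^{-q}$.  So $s$ and $R''$ are independent, and $s$
has density proportional to $t^{q+k}$ on $W$.  Consequently
\[
\Ex\,t^{1-q}=\frac{\sqrt\pi\,\Gamma(\frac{q+k}2)}
{\Gamma(\frac{k+1}2)\Gamma(\frac q2)}\le q^k.\qedhere
\]
\end{proof}

\subsection{The \texorpdfstring{$k\times k$}{k by k} block}

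\begin{lemma}[Gaussian moments]\label{lem:gauss}
Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be finitely many numbers with sum $1$,
and let $g_i$ be independent standard Gaussians.  For $k\ge3$,
\[
\Ex\Bigl(\sum_i\lambda_ig_i^2\Bigr)^{k/2}
\le\gamma_k\Bigl(1-\frac{1-\lambda_1}6\Bigr).
\]
In particular $\Ex|v|^k\le\gamma_k(\Ex|v|^2)^{k/2}$ for every centered Gaussian
vector $v$.
\end{lemma}
\begin{proof}
The left side is convex in $\lambda$.  The vector $\lambda$ is a convex
combination of $e_1$ and the vectors $\frac12(e_i+e_j)$, $i\ne j$, in which the
latter have total weight $\min(1,2-2\lambda_1)\ge1-\lambda_1$.  The value at
$e_1$ is $\gamma_k$, and the value at $\frac12(e_i+e_j)$ is $\Gamma(1+\frac k2)$.
The ratio $\Gamma(1+\frac k2)/\gamma_k$ equals $3\pi/(8\sqrt2)<\frac56$ for
$k=3$ and $\frac23$ for $k=4$.  It decreases when $k$ is replaced by $k+2$.
\end{proof}

For $\bY=(Y_1,\dots,Y_k)\in\nn^k$, put $|\bY|^2=\frac1k\sum_j|Y_j|^2$ and
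\[
h(\bY)=\Ex_\nu\Bigl(\frac1k\sum_j|\Lambda Y_j|^2\Bigr)^{k/2},
\qquad[\bY]=\bigl(h(\bY)/\gamma_k\bigr)^{1/k}.
\]
These depend on $R$, and $[\,\cdot\,]$ is a seminorm.  Hadamard's inequality and
the arithmetic--geometric mean inequality give
\begin{equation}\label{eq:hadamard}
\Ex_\nu|\det(\Lambda Y_1,\dots,\Lambda Y_k)|\le h(\bY).
\end{equation}
The function $h$ is $C^2$, and H\"older's inequality gives
\begin{equation}\label{eq:derivatives}
|h'(\bY)\bU|\le k\gamma_k[\bY]^{k-1}[\bU],\qquad
|h''(\bY)(\bU,\bU')|\le k^2\gamma_k[\bY]^{k-2}[\bU][\bU'].
\end{equation}
Below we split $Y_j=A_j+B_j$, with $A_j\in\Lambda^2W$ and $B_j\in L\wedge W$.

\begin{lemma}[Concentration]\label{lem:conc}
Always $[\bY]\le\sqrt2\,|\bY|$.  For each fixed $\bY$ with $|\bY|\le1$, there is
a function $\vartheta\ge0$ of $R$ such that $[\bY]\le1+\vartheta$ and
$\|(1+\vartheta)^k\|_2\le2$.
\end{lemma}
\begin{proof}
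By Lemma~\ref{lem:gauss}, $[\bY]^2\le\frac1k\sum_j|\pi_KY_j\pi_W|^2$, which is
at most $2|\bY|^2$.  The formula $\pi_K=\iota(\iota^*\iota)^{-1}\iota^*$ gives,
for $w\in W$ and $v\in L$,
\begin{gather*}
|\pi_Kw|^2=\ip{RR^*(I+RR^*)^{-1}w}w\le\tfrac12\bigl(1+\|RR^*-I\|\bigr)|w|^2,\\
\ip{\pi_Kw}v=\ip{(I+RR^*)^{-1}w}{Rv}.
\end{gather*}
Take $w=A_jb$ and $v=B_jb$, and sum over an orthonormal basis of vectors
$b\in W$.  We obtain $[\bY]^2\le1+\vartheta$ with
\[
\vartheta=\|RR^*-I\|+\frac3k\sum_j|A_j|\,|RB_j\pi_W|.
\]
Lemma~\ref{lem:moments} gives $\|\vartheta\|_{2k}\le\kappa/\sqrt q$, so
$\|(1+\vartheta)^k\|_2\le(1+\kappa/\sqrt q)^k\le2$.
\end{proof}

\begin{lemma}[Sharp bound with deficit]\label{lem:block}
Let $Y_1,\dots,Y_k\in\nn$ be orthonormal, and define $\epsilon\in[0,1]$ by
\[
1-\epsilon=\max_{u\in L,\ |u|=1}\ \frac1k\sum_j|\pi_WY_ju|^2.
\]
Then $\Ex\,h(\bY)\le\mu(1-\epsilon/20)$.  Moreover, there are a unit vector
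$u\in L$ and an orthonormal basis $b_j$ of $W$ such that
$\bY_0=(u\wedge b_j)_j$ satisfies $|\bY-\bY_0|^2\le2\epsilon$.
\end{lemma}
\begin{proof}
\emph{Step 1: the law of $\nu$.}
The length $|\nu|$ is independent of $(\hat\nu,H)$, where $\hat\nu=\nu/|\nu|$.
The law of $(\hat\nu,H)$ is the invariant measure weighted by
$\cos(H,W)^{q-1}$.  For $H\subset\nu^\perp$,
\[
\cos(H,W)=|\pi_L\hat\nu|\,\cos(H,\pi_{\nu^\perp}W).
\]
The average over $H$ of any power of the last factor does not depend on $\nu$.
So $\hat\nu$ has density proportional to $|\pi_L\hat\nu|^{q-1}$.  Thus it is
distributed as the direction of $\chi_{2q}\theta+g_W$.  Here $\theta$ is uniform
on the unit sphere of $L$, $g_W$ is standard Gaussian in $W$, and
$\chi_{2q},\theta,g_W$ are independent.

\emph{Step 2: Gaussian comparison.}
Let $\varphi\ge0$ be convex and homogeneous of degree $k$ on $\R^N$, and let
$g_L$ be an independent standard Gaussian in $L$.  By homogeneity,
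\[
\Ex\varphi(\nu)=c_1\Ex\varphi\Bigl(\theta+\frac{g_W}{\chi_{2q+k}}\Bigr),
\qquad
\Ex\varphi(g_L+\sigma g_W)
=c_2\Ex\varphi\Bigl(\theta+\frac{\sigma g_W}{\chi_{q+k+1}}\Bigr),
\]
where $c_1,c_2$ do not depend on $\varphi$ or $\sigma$.  Taking
$\varphi=|\ip u\cdot|^k$ shows that $c_1/c_2=\mu/\gamma_k$.

Write $\chi_{q+k+1}^2=\beta\chi_{2q+k}^2$ with an independent beta variable
$\beta$.  Then $\Ex\beta=\frac{q+k+1}{2q+k}\le\frac12+\frac kq$.  Choose
$\sigma^2=\frac12+\frac kq$, so that $\sigma\,\Ex\beta^{-1/2}\ge1$.  The function
$\tau\mapsto\Ex\varphi(\theta+\tau g_W)$ is convex and even, hence nondecreasing
for $\tau\ge0$.  Jensen's inequality in $\beta$ therefore gives
\begin{equation}\label{eq:comparison}
\Ex\varphi(\nu)\le\frac\mu{\gamma_k}\,\Ex\varphi(g_L+\sigma g_W).
\end{equation}

\emph{Step 3: the deficit.}
Apply \eqref{eq:comparison} to
$\varphi(y)=(\frac1k\sum_j|\pi_WY_jy|^2)^{k/2}$.  On the right appears the
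quadratic form $\frac1k\sum_j|B_jg_L+\sigma A_jg_W|^2$ in standard Gaussians.
Put $a=\frac1k\sum_j|A_j|^2\le\epsilon$.  The trace of the form is
\[
(1-a)+2\sigma^2a\in[1,\,1+2k\epsilon/q].
\]
Its largest eigenvalue is at most $(1-\epsilon)+\sigma^2a\le1-\epsilon/3$.
Lemma~\ref{lem:gauss} yields
\[
\Ex\,h(\bY)\le\mu\,e^{k^2\epsilon/q}(1-\epsilon/18)\le\mu(1-\epsilon/20).
\]

\emph{Step 4: a nearby model.}
For a maximizing $u$, write $Y_j=u\wedge w_j+Y_j'$ with $Y_j'\perp u\wedge W$.
Then $\sum_j|Y_j'|^2=k\epsilon$.  The matrix with columns $w_j$ has singular
values $\sigma_j\le1$, and $\sum_j(1-\sigma_j^2)=k\epsilon$.  Its orthogonal polar
factor has columns $b_j$ with
$\sum_j|w_j-b_j|^2=\sum_j(1-\sigma_j)^2\le k\epsilon$.
\end{proof}

\section{The density inequality and its equality planes}\label{sec:density}

\begin{theorem}[Sharp density inequality]\label{thm:density}
Let $k\ge3$ and $q\ge k^{C_0}$.  Every $n$-plane $\xi\subset\mm$ satisfies
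$\Cr(\xi)\le\Cr_0$, with equality exactly for model planes.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:formula} we must compare $\Ex|D|$ with $\mu$, and we are free
to choose $x_0$.

\emph{Step 1: a normal form.}
For $x\in U$, consider the map $\xi\to Q$, $Z\mapsto\pi_QZx$.  Choose the unit
vector $x_0$ to maximize its Hilbert--Schmidt norm.  The singular value
decomposition at $x_0$ gives an orthonormal basis of $\xi$ of the form
\[
Z_i=c_i\,x_0\wedge z_i+Z_i'\quad(1\le i\le q),\qquad Y_1,\dots,Y_k.
\]
Here $z_i$ is an orthonormal basis of $Q$, $0\le c_i\le1$, and $Z_i',Y_j\in\nn$.
The $Z_i'$ are mutually orthogonal, and $|Z_i'|^2=1-c_i^2$.  Put
\[
\delta=\sum_i(1-c_i^2),\qquad\delta_1=\min(\delta,1),\qquad\bY=(Y_j)_j,
\]
and define $\epsilon$ and $\bY_0$ by Lemma~\ref{lem:block}.  If
$\delta=\epsilon=0$, then $\xi$ is a model plane.

Every $Y\in\nn$ satisfies $\pi_QYx_0=0$.  So the first-order condition for the
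maximum at $x_0$ reads
\begin{equation}\label{eq:critical}
\sum_ic_i\ip{Z_i'w}{z_i}=0\qquad\text{for all }w\in W.
\end{equation}
For a unit vector $x=tx_0+w$, maximality and \eqref{eq:critical} imply
\begin{equation}\label{eq:beta}
\sum_i|\pi_QZ_ix|^2\le\min(q-\delta,\ qt^2+\delta).
\end{equation}

\emph{Step 2: a rough bound.}
Use the notation of Lemma~\ref{lem:base}.  The determinant $|D'|$ is the product
of the $q$ singular values of $F'|_\xi$, times $|\det\Lambda'|$ on the kernel of
$F'|_\xi$.  (If $F'|_\xi$ is not onto, then $D'=0$.)  By \eqref{eq:hadamard} and
the first assertion of Lemma~\ref{lem:conc}, applied with base vector $x$, the
last factor has conditional mean at most $2^{k/2}\gamma_k$.

The map $F'|_\xi$ has norm at most $1+\|R'\|$.  It differs by a map of rank at
most $2k$ from the map that sends $Z_i$ to $\pi_QZ_ix$ and $Y_j$ to $0$.  By
Weyl's inequalities, its $q-2k$ smallest singular values have squared sum bounded
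by \eqref{eq:beta}.  Apply the arithmetic--geometric mean inequality to them, and
use $(q/(q-2k))^{q/2-k}\le e^k$.  This gives
\begin{equation}\label{eq:rough}
\Ex_\nu|D|\le\gamma_k\,(2+2\|R'\|)^{2k}\,t^{1-q}
\min\Bigl(1-\frac\delta q,\ t^2+\frac\delta q\Bigr)^{q/2-k}.
\end{equation}
Lemmas~\ref{lem:moments} and~\ref{lem:base} show that
\begin{equation}\label{eq:prefactor}
\Ex\bigl[(2+2\|R'\|)^{2k}\,t^{1-q}\bigr]\le q^{2k}.
\end{equation}
Hence $\Ex|D|\le\gamma_kq^{2k}e^{-\delta/4}$, which is less than $\mu$ if
$\delta>12k\log q$.  We assume from now on that
\begin{equation}\label{eq:deltasmall}
\delta\le12k\log q.
\end{equation}

\emph{Step 3: the Schur complement.}
If $c_i\ge\frac12$, put $\tilde c_i=c_i$.  Otherwise choose
$\tilde c_i\in\{\frac12,-\frac12\}$.  Let $\tilde D$ be the determinant of
$(F,\Lambda)$ on the vectors $\tilde c_i\,x_0\wedge z_i+Z_i'$ and $Y_j$.  The
determinant is affine in each $c_i$.  So $D$ is a convex combination, with
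nonrandom weights, of the $\tilde D$ for the various choices of signs.  Also
$|\tilde c_i|\le e^{-(1-c_i^2)/2}$, so $\prod_i|\tilde c_i|\le e^{-\delta/2}$.

Fix the signs.  Define $\Phi:Q\to\nn$ by $\Phi z_i=Z_i'/\tilde c_i$, so that
$|\Phi|^2\le4\delta$.  Put
\[
\Psi=F|_\nn,\qquad G=\Phi\Psi:\nn\to\nn.
\]
By \eqref{eq:blocks}, $\tilde D/\prod_i\tilde c_i$ is, up to sign, the
determinant of
\[
\begin{pmatrix}I+\Psi\Phi&(\Psi Y_j)_j\\ \Lambda\Phi&(\Lambda Y_j)_j\end{pmatrix}.
\]
We have $\det(I+\Psi\Phi)=\det(I+G)$ and
$I-\Phi(I+\Psi\Phi)^{-1}\Psi=(I+G)^{-1}$.  Whenever $|G|<1$, it follows that
\begin{equation}\label{eq:schur}
|\tilde D|\le e^{-\delta/2}\,|\det(I+G)|\;
\bigl|\det\bigl(\Lambda(I+G)^{-1}Y_j\bigr)_j\bigr|.
\end{equation}

To estimate $G$, write $\Psi=\Psi_1+R_Q^*\Psi_2$, where $\Psi_1Y=\pi_QYs$ and
$\Psi_2Y=\pi_WY(x_0+s)$.  Then $\|\Psi_1\|\le|s|$, $\|\Psi_2\|\le1+|s|$, and
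$\Psi_2$ has rank at most $k$.  Since
$|\tilde c_i^{\,-1}-c_i|\le4(1-c_i^2)$, equation \eqref{eq:critical} gives
\[
|\tr\Phi\Psi_1|=\Bigl|\sum_i(\tilde c_i^{\,-1}-c_i)\ip{Z_i's}{z_i}\Bigr|
\le4\delta|s|.
\]
Therefore
\[
|G|+|\tr G|\le\omega:=(2\sqrt\delta+4\delta)|s|+2\sqrt k\,(1+|s|)\,|R\Phi^*|.
\]
The variable $\omega$ does not depend on the signs, because
$|R\Phi^*|^2=\sum_i\tilde c_i^{\,-2}|Z_i'|^2|Rz_i|^2$.  By
Lemma~\ref{lem:moments} and \eqref{eq:deltasmall},
\begin{equation}\label{eq:omega}
\|\omega\|_{400k}\le\kappa\sqrt{\delta/q}.
\end{equation}

\emph{Step 4: the exceptional event.}
Let $\mathcal B=\{\omega>1/(2k)\}$.  We claim that
\begin{equation}\label{eq:bad}
\Ex[\,|D|\,;\mathcal B]\le2\gamma_k\delta/q.
\end{equation}
If $\delta=0$, then $\mathcal B$ is empty.  Suppose $\delta>0$.  On the event
$t^2\le\delta_1/4$ we have $t^2+\delta/q\le\delta_1/2$.  By \eqref{eq:rough} and
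\eqref{eq:prefactor}, this event contributes at most
$\gamma_kq^{2k}(\delta_1/2)^{q/2-k}\le\gamma_k\delta/q$.

On the event $t^2>\delta_1/4$,
\[
t^{1-q}(t^2+\delta/q)^{q/2-k}\le t^{-2k}e^{\delta/(2t^2)}
\le(1+\|R\|)^{2k}q^{24k}.
\]
So on this event the right side of \eqref{eq:rough} has $L^2$ norm at most
$\gamma_kq^{25k}$.  Markov's inequality and \eqref{eq:omega} give
$\mathbb P(\mathcal B)^{1/2}\le(\kappa\delta/q)^{100k}$, and
$\kappa\delta/q\le q^{-1/2}$.  By Cauchy--Schwarz, the part of $\mathcal B$ in
this event contributes at most $\gamma_k\delta/q$.  This proves \eqref{eq:bad}.

\emph{Step 5: second-order expansion.}
Suppose $\omega\le1/(2k)$.  Applying $y\le e^{(y^2-1)/2}$ to the singular values
of $I+G$ gives
\[
|\det(I+G)|\le e^{\tr G+|G|^2/2}\le1+\tr G+C\omega^2.
\]
Let $G$ act on each component of a tuple, and put $\bY'=(I+G)^{-1}\bY$.  Then
$|\bY'-\bY|\le2\omega$ and $|\bY'-\bY+G\bY|\le2\omega^2$.  By
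Lemma~\ref{lem:conc}, the seminorm $[\,\cdot\,]$ is at most
$(1+\vartheta)(1+2/k)$ on the segment from $\bY$ to $\bY'$.  Now
\eqref{eq:hadamard}, \eqref{eq:derivatives}, \eqref{eq:schur} and Taylor's formula
give
\begin{equation}\label{eq:taylor}
\Ex_\nu|\tilde D|\le e^{-\delta/2}
\Bigl(h(\bY)+\ell(\bY)+Ck^2\gamma_k\,\omega^2(1+\vartheta)^k\Bigr),
\end{equation}
where
\[
\ell(\bY)=(\tr G)\,h(\bY)-h'(\bY)\,G\bY.
\]
For every $R$ we have $|\ell(\bY)|\le Ck\gamma_k\omega(1+\vartheta)^k$.  After
enlarging $C$, the right side of \eqref{eq:taylor} is therefore nonnegative on
$\mathcal B$, and we may integrate it over all $R$:
\begin{equation}\label{eq:good}
\Ex[\,|\tilde D|\,;\mathcal B^c]\le e^{-\delta/2}
\bigl(\Ex\,h(\bY)+\Ex\,\ell(\bY)+\kappa\gamma_k\delta/q\bigr).
\end{equation}

\emph{Step 6: the linear term.}
Regard $\Ex\,\ell(\bY_0)$ as a linear function of an arbitrary map
$\Phi:Q\to\nn$.  It does not depend on the orthonormal basis $b_j$, since $h$ is
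invariant under orthogonal recombination of the components of a tuple.  The law of
$(R,\nu)$ is invariant under $O(W)$, which fixes $Q$, $x_0$ and $u$.  So the
function is unchanged when $\Phi$ is composed with an element of $O(W)$.  This
group has no nonzero fixed vector in $\nn=\Lambda^2W\oplus(L\wedge W)$.
Averaging over it gives $\Ex\,\ell(\bY_0)=0$.

The segment from $\bY_0$ to $\bY$ lies in the unit ball.  At each of its points,
\eqref{eq:derivatives} bounds the derivative of $\ell$ by
$Ck^2\gamma_k\omega(1+\vartheta)^k$, with $\vartheta$ given by
Lemma~\ref{lem:conc} for that point.  Using $|\bY-\bY_0|^2\le2\epsilon$,
\eqref{eq:omega} and $\gamma_k\le2\mu$, we get
\[
|\Ex\,\ell(\bY)|\le\kappa\mu\sqrt{\epsilon\delta/q}
\le\mu\bigl(\epsilon/40+\kappa\delta/q\bigr).
\]

Combine this with \eqref{eq:bad}, \eqref{eq:good} and Lemma~\ref{lem:block}.
Since $e^{-\delta/2}\le1-\delta_1/4$, and $\kappa\delta/q\le\delta_1/8$ by
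\eqref{eq:deltasmall}, we obtain
\[
\frac{\Ex|D|}\mu\le e^{-\delta/2}\Bigl(1-\frac\epsilon{40}\Bigr)+\frac{\kappa\delta}q
\le1-\frac{\delta_1}8-\frac{e^{-\delta/2}\epsilon}{40}.
\]
Thus $\Ex|D|\le\mu$, and equality forces $\delta=\epsilon=0$.
\end{proof}

\section{Rigidity of submanifolds tangent to model planes}\label{sec:rigidity}

\begin{theorem}[Local rigidity]\label{thm:rigidity}
Let $\Sigma\subset E$ be a connected smooth $n$-dimensional submanifold whose
tangent planes are all model planes.  Then $\Sigma$ is an open subset of
$P_{X_*}\setminus\{X_*\}$ for some $X_*\in E$.
\end{theorem}
\begin{proof}
The normal space $W\wedge u^\perp$ determines $W$ and $\pm u$.  The dependence is
smooth, because $(W,\pm u)\mapsto W\wedge u^\perp$ is an equivariant injection of
a flag manifold into a Grassmannian.  So locally
$T_X\Sigma=\xi(Xa,u)$ for smooth unit vectors $a\in\R^{k+1}$ and $u\in\R^N$, and
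$X^\top u=\tau a$ for a function $\tau$.  Define one-forms on $\Sigma$ by
\[
\alpha=dX^\top u,\qquad\rho=\ip\alpha a,\qquad\beta=(I-uu^\top)\,dX\,a.
\]
Elements of a model plane map $W$ into $\R u$.  Hence
\begin{equation}\label{eq:system}
dX=u\alpha^\top+\beta a^\top.
\end{equation}

\emph{Step 1: the derivatives of $a$ and $u$.}
Subscripts denote components at a given point.  Differentiating
\eqref{eq:system} gives
\begin{equation}\label{eq:prolong}
du_y\wedge\alpha_b=\beta_y\wedge da_b\qquad(y\perp u,\ b\perp a).
\end{equation}
On the tangent vector $Xa\wedge z+u\wedge w$, the form $\alpha_b$ takes the value
$-\ip w{Xb}$.  For $y\in Q\cap u^\perp$, the form $\beta_y$ takes the value
$\ip zy$.  These $k$ forms $\alpha_b$ and at least $q-1\ge2$ forms $\beta_y$ are
therefore linearly independent.

By \eqref{eq:prolong}, $\beta_y\wedge da_b\wedge\alpha_b=0$.  Using two
independent vectors $y$, we get $da_b\wedge\alpha_b=0$ for every $b$.  By
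linearity in $b$, it follows that $da_b=\lambda\alpha_b$ for a single function
$\lambda$.  Then $(du_y-\lambda\beta_y)\wedge\alpha_b=0$ for all $y$ and $b$.
Since $k\ge2$,
\[
da=\lambda(\alpha-\rho a),\qquad du=\lambda\beta.
\]

\emph{Step 2: the vertex.}
The matrix $X^\top dX=\tau a\alpha^\top+(X^\top\beta)a^\top$ is skew, so
$X^\top\beta=-\tau\alpha$.  Differentiating $X^\top u=\tau a$ now gives
\[
(1-2\lambda\tau)\,\alpha=(d\tau-\lambda\tau\rho)\,a.
\]
Hence $2\lambda\tau=1$ and $d\tau=\rho/2$.  By Step~1 and \eqref{eq:system},
$d(ua^\top)=\lambda(dX-\rho\,ua^\top)$.  Therefore
\[
d(r_uX)=d(X-2\tau ua^\top)=0.
\]
The matrix $r_uX$ does not depend on the sign of $u$, so it is a constant $X_*$
on $\Sigma$.  Then $X=r_uX_*$, and $X\ne X_*$ because $\tau\ne0$.
\end{proof}

\section{Smooth recovery of the Pontryagin frame}\label{sec:recovery}

This section uses only $n\ge2k$.

\begin{proposition}[Filling the pole]\label{prop:recovery}
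Suppose $n\ge2k$ and $S^n$ carries a $k$-frame field.  There are smooth $k$-frame
fields that equal the Pontryagin frame outside balls shrinking to $x_*$, and
whose graphs over these balls have volume tending to zero.
\end{proposition}
\begin{proof}
Trivialize $E$ near $x_*$, with fiber $E'=\pi^{-1}(x_*)$.  In polar coordinates
$x=\cos\varrho\,x_*+\sin\varrho\,\theta$, the Pontryagin frame is $r_uX_*$ with
$u=\sin(\varrho/2)\,x_*-\cos(\varrho/2)\,\theta$.  It is thus a map
$f(\varrho,\theta)\in E'$ that is smooth up to $\varrho=0$.  The boundary map
$\chi(\theta)=f(0,\theta)=r_\theta X_*$ takes values in the Pontryagin cycle
$P'\subset E'$, which has dimension $n-1$.

\emph{Step 1: a continuous filling in $P'$.}
Over the complement of a small ball about $x_*$, which is a disc, any two frame
fields are homotopic.  Comparing with a global field shows that $\chi$ is
null-homotopic in $E'$.  The cells of $E'$ outside $P'$ have dimension at least
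$2q+1>n$.  By cellular approximation, $\chi$ extends to a continuous map from the
closed unit ball $\bar B^n$ to $P'$.

\emph{Step 2: a Lipschitz filling in $P'$.}
Write points of $E'$ as $n\times k$ matrices, with the vertex equal to
$\binom{I}{0}$.  The skew part of the upper block and the whole lower block form a
chart at the vertex.  In this chart $P'$ is a cone: the skew part is zero and the
lower block has rank at most one.

A radial cutoff gives a smooth homotopy $\psi_\tau$ of $E'$, starting at the
identity and preserving $P'$, such that $\psi_1$ collapses a neighborhood of the
vertex to the vertex.  Compose $\psi_1$ with nearest-point projection to $P'$.
The result is a smooth map $\Pi$ from a thin neighborhood of $P'$ to $P'$,
constant near the vertex and equal to $\psi_1$ on $P'$.  Approximate the filling
from Step~1 by a smooth map into that neighborhood with boundary value $\chi$.
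Compose with $\Pi$, and attach the collar $\psi_\tau\circ\chi$.  This gives a
Lipschitz extension $\phi:\bar B^n\to P'$ of $\chi$.  Its $n$-Jacobian vanishes
almost everywhere, since $\HH^n(P')=0$.

\emph{Step 3: insertion.}
Define a Lipschitz frame field by $\phi(\varrho\theta/\varepsilon)$ for
$\varrho\le\varepsilon$, by $f(2\varrho-2\varepsilon,\theta)$ for
$\varepsilon\le\varrho\le2\varepsilon$, and by the Pontryagin frame elsewhere.
Over the annulus, the graph is a uniformly Lipschitz image of
$[\varepsilon,2\varepsilon]\times S^{n-1}$, so it has volume $O(\varepsilon)$.
Over the inner ball it is parametrized by $y\mapsto(\varepsilon y,\phi(y))$.  Its
volume there tends to the integral of the $n$-Jacobian of $\phi$, which is zero.

Finally, mollify within $\{\varrho<3\varepsilon\}$ and project back to $E'$.  For
fixed $\varepsilon$ the gradients stay bounded and converge almost everywhere.
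So this changes the volume by as little as we like.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Proposition~\ref{prop:crofton} and Theorem~\ref{thm:density} give
\[
\Cr_0\,\M(T)\ge\int\Cr(\Tan T)\,d\|T\|\ge\Cr_0\,c_{n,k}\vol(S^n).
\]
Pontryagin cycles give equality, by Proposition~\ref{prop:pontryagin}.

Suppose $T$ gives equality.  Then $T$ is minimizing, so its singular set $S$ has
dimension at most $n-2$.  Almost all its tangent planes are model planes, and by
continuity this holds at every regular point.  By Theorem~\ref{thm:rigidity}, a
component $\Sigma$ of the regular set is open in some $P_{X_*}\setminus\{X_*\}$.
It is also closed in $P_{X_*}\setminus(\{X_*\}\cup S)$.  The latter set is
connected because $\HH^{n-1}(S)=0$, so it equals $\Sigma$.  Thus $\Sigma$ carries
all the mass of $T$, and $T=P_{X_*}$.
\end{proof}

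\begin{proof}[Proof of Theorem~\ref{thm:frames}]
By Adams' bound $k\le2\log_2(n+1)+1$, we have $n-k\ge k^{C_0}$ for all admissible
$k$ once $n$ is large.  Theorem~\ref{thm:cycles} gives the lower bound, and
Proposition~\ref{prop:recovery} shows that it is the infimum.  A Pontryagin cycle
meets the fiber over $x_*$ in more than one point, so it is not a graph.  Hence
the infimum is not attained.

Let $T_j$ be the graphs of a minimizing sequence, given by sections $X_j$.  By
compactness and lower semicontinuity, a subsequence converges in the flat
topology mod $2$ to a minimizer in the same class.  This minimizer is a Pontryagin
cycle $P$.  The masses converge, so $\|T_j\|\to\|P\|$ weakly, and
\[
\int_{S^n}\dist(X_j(x),P)\,d\vol\le\int\dist(\cdot,P)\,d\|T_j\|\longrightarrow0.
\]
The compact set $P$ is the graph of the Pontryagin frame away from $x_*$.
Convergence in measure follows.
\end{proof}

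\section{Consequences, limitations, and open questions}\label{sec:remarks}

\subsection{Plane fields}
The bundle of oriented tangent $k$-planes is $E/SO(k)$, and its Sasaki metric is
the quotient metric.

\begin{proof}[Proof of Corollary~\ref{cor:hopf}]
The tangent planes of a Hopf fibration with $k$-dimensional fibers are parallel
along the fibers.  In each unit horizontal direction their covariant derivative
has squared norm $k$.  Their graph therefore has volume
$(k+1)^{q/2}\vol(S^n)$.

The spheres in question carry $k$-frame fields and satisfy $n\ge2k$.  The
quotient map does not increase volume.  So Proposition~\ref{prop:recovery} bounds
the infimum for plane fields by the volume of the image of $P_{X_*}$, which is at
most $c_{n,k}\vol(S^n)$.  For $k=3$ and $n\ge11$, we have
$c_{n,3}\le\sqrt\pi\,n^{3/2}<2^{n-3}$.  For $S^{15}$, we have
$c_{15,7}<2165<8^4$.

On $S^7$ we compute the volume of the image.  Split
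$u=(u_0,u_1,u_2)\in\R\oplus\R^3\oplus\R^4$ along the base point, the $3$-plane and
$Q$.  The differential is $2u\wedge\dot u$ with its $\Lambda^2\R^3$ and
$\Lambda^2\R^4$ components deleted.  As in Proposition~\ref{prop:pontryagin}, its
Jacobian is $2^7(1-|u_1|^2)(1-|u_2|^2)^{3/2}$.  The variable $y=1-|u_2|^2$ has the
law $\mathrm{Beta}(2,2)$, and $\Ex[\,|u_1|^2\mid y\,]=\frac34y$.  So the ratio of
the volume to $\vol(S^7)$ is
\[
64\,\Ex\bigl(y^{3/2}-\tfrac34y^{5/2}\bigr)
=64\Bigl(\frac8{21}-\frac2{11}\Bigr)<13<4^2.\qedhere
\]
\end{proof}

These competitors are not claimed to be integrable, so the corollary does not
settle the corresponding question among foliations.

\subsection{The obstruction to a calibration proof}
For odd $n$, a Pontryagin cycle is an integral cycle.  In the range of
Theorem~\ref{thm:cycles} it minimizes mass in its integral class, because
reduction mod $2$ does not increase mass.  For odd $k$, no smooth calibration
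can show this.

\begin{proposition}\label{prop:nocalibration}
If $n$ and $k$ are odd, no smooth closed form of comass one calibrates a
Pontryagin cycle.
\end{proposition}
\begin{proof}
The Pontryagin cycles form one $SO(N)$-orbit.  Suitably oriented, they are
homologous and have equal mass, so such a form $\Omega$ would calibrate all of
them.  The cycle $P_{r_uX}$ is tangent to $\xi(x_0,u)$ at $X$ whenever
$\ip u{x_0}\ne0$.  By continuity, $|\Omega|=1$ on every model plane.  But
\[
u\longmapsto\Omega(x_0\wedge z_1,\dots,x_0\wedge z_q,\,u\wedge b_1,\dots,u\wedge b_k)
\]
is a continuous odd function on the unit sphere of $L$, so it has a zero.
\end{proof}

\subsection{What remains open here}
The constants $C_0$ and $n_0$ could be extracted from
Sections~\ref{sec:model} and~\ref{sec:density}, but they would be very large.
The assumption $k\ge3$ is essential in Lemma~\ref{lem:gauss}: for $k=2$ all
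quadratic forms of trace one have the same mean, and no deficit is left to absorb
the linear term in Step~6.  The case $k=1$ is Pedersen's conjecture, which is
contested in \cite{JS}; nothing above depends on it.

\begin{problem}
Does the infimum equal $c_{n,k}\vol(S^n)$ for $k=2$ and large $n$?  For $k\ge3$,
does it do so throughout the range $n\ge2k$ of Proposition~\ref{prop:recovery}?
\end{problem}

\end{document}
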